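# A Luttinger Theorem for Cluster Liquids in One-Dimensional Lattice Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider hard-core bosons and spinless fermions on a chain with a strong finite-range interaction of arbitrary shape. The particle numbers and lengths of the periodic classical ground states generate a two-dimensional lattice. Under a connectivity condition, we prove that each vector of the dual lattice gives an excitation of energy $O(1/L)$ at a specified momentum, generally not a multiple of $2\pi n$. The result holds at finite coupling, uniformly in the system size $L$, and survives weak van der Waals tails. For soft-shoulder potentials it establishes the anomalous wave vector proposed for cluster Luttinger liquids. It also shows that this wave vector is the first segment of a zigzag in the density, along which liquids of bound holes and of bound particles succeed one another.

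---

A one-dimensional (1D) quantum fluid of density $n$ has excitations of vanishing energy at momentum $2\pi n$. This follows from the Lieb-Schultz-Mattis (LSM) argument [1,2] and underlies Tomonaga-Luttinger theory. Mattioli, Dalmonte, Lechner and Pupillo [3] proposed that a soft-shoulder repulsion of range $r_c$ produces a *cluster Luttinger liquid*, governed instead by $k_c=2\pi(1-n)/r_c$ for $n\le1/2$. They attributed this wave vector to the degenerate classical ground states, and suggested that the mechanism extends to other interactions.

The evidence so far is field-theoretical, perturbative or numerical. For $r_c=2$, Ref. [4] derived an XX chain at second order in the hopping and found a single-particle gap numerically. Spinful and continuum versions have been simulated [5,6], and bosonization predicts fractional wave vectors for liquids of bound states [7]. Rigorous methods for weak quantum perturbations do not apply. They require finitely many ground states, possibly after a perturbative lifting of the degeneracy [8], or classical order at positive temperature [9]. To our knowledge, the anomalous soft modes have not been proved to exist at any finite coupling.

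Here, we prove their existence for a general finite-range interaction and give a rule that computes their momenta from the classical ground states. We then evaluate the rule for soft-shoulder potentials of any range. Complete proofs are in the Supplementary Material.

We consider hard-core bosons on a ring of $L$ sites, with configurations extended periodically, and

$$H=-t\sum_x(b_x^\dagger b_{x+1}+\mathrm{h.c.})+VU+\sum_x\sum_{\ell\ge1}v(\ell)n_xn_{x+\ell},\qquad U=\sum_xu(n_x,\dots,n_{x+R}).\tag{1}$$

Here $t,V>0$, the real function $u$ is arbitrary, and $R\ge3$ without loss of generality. The potential $v$ is an optional perturbation, such as a $1/\ell^6$ tail. We set

$$g=t+\sum_\ell\ell\,|v(\ell)|,\qquad\varepsilon=g/V.$$

By the Jordan-Wigner transformation, all results also hold for spinless fermions, with periodic boundary conditions for odd particle number $N$ and antiperiodic ones for even $N$. Momenta are measured from the ground state.

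Fix a chemical potential $\mu$. A *classical ground state* is a periodic configuration that minimizes $(U-\mu N)/L$ among configurations of all periods. We assume:

(i) Any two finite patterns that occur in classical ground states occur together in one of them.

(ii) The smallest and largest densities of classical ground states satisfy $n_-<n_+$.

Condition (i) excludes classical phase separation, and (ii) excludes an isolated crystal. We call $z=(N,L)$ the *charge* of a ring configuration. The charges of the classical ground states generate a subgroup $\mathcal L\subset\mathbb Z^2$ of finite index $q$. Its dual is

$$\mathcal L^*=\{\xi\in\mathbb R^2:\ \xi\cdot z\in\mathbb Z\ \text{ for all }z\in\mathcal L\}.$$

*Low-energy theory –* Let $E(N,L)$ be the ground-state energy of Eq. (1), and $E(N,L;k)$ the lowest energy at momentum $k$.

**Theorem 1.** *Assume (i) and (ii), and let $\theta>0$. There are $\varepsilon_0,c>0$, depending only on $u,\mu,\theta$, such that the following holds whenever $\varepsilon\le\varepsilon_0$, $L\ge1/\varepsilon$, $(N,L)\in\mathcal L$, and $n=N/L\in[n_-+\theta,\,n_+-\theta]$.*

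*(a) For every $\xi=(\xi_1,\xi_2)\in\mathcal L^*$,*

$$E(N,L;k_\xi)-E(N,L)\le4\,(R+1+\pi|\xi_1|)^2\,\frac tL,\qquad k_\xi=2\pi(\xi_1n+\xi_2).\tag{2}$$

*(b) Let $q_0$ be the least positive integer with $(q_0,0)\in\mathcal L$. For $0<j<q_0$,*

$$E(N+j,L)+E(N-j,L)-2E(N,L)\ge cV.$$

Integer vectors $\xi$ give the LSM momenta [2]. The further momenta for $q>1$ reflect an emergent symmetry $\mathbb Z^2/\mathcal L$.

The mechanism is as follows. Along a classical ground state, the accumulated charge modulo $\mathcal L$ is fixed by the local pattern. This is a string order, akin to hidden order in squeezed space [10]. We show that it survives the hopping, using a space-time Peierls argument [11] that needs no gap above the ground state. A string operator multiplied by a fractional LSM twist is single-valued on the ring and carries momentum $k_\xi$. A variational estimate of the Horsch-von der Linden type [12] then gives Eq. (2).

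*Soft-shoulder potentials –* For real $r_c>1$, let $r=\lceil r_c\rceil$ and

$$U=\sum_x\Big[\sum_{\ell=1}^{r-1}n_xn_{x+\ell}+(r_c-r+1)\,n_xn_{x+r}\Big].\tag{3}$$

Integer $r_c$ gives the model of Ref. [3]. To apply Theorem 1 we need all of its classical ground states. Earlier work includes enumerations for short ranges [13] and a graph-theoretic lemma that gives the minimum energy at half filling for integer $r_c$ [14].

Let $T$ be the piecewise linear function with $T(j)=j(j+1)/2$ at integers $j\ge0$. Let $I(\alpha)$ be the set of integers $m$ with $m-1\le\alpha\le m$. A *run* is a maximal string of consecutive particles or of consecutive holes.

**Proposition 2.** *Let $\alpha,\beta>0$ satisfy*

$$T(\alpha)+T(\beta)=T(r_c),\tag{4}$$

*and put $\mu=\alpha+r_c-\beta$. The classical ground states of Eq. (3) are exactly the configurations whose particle runs have lengths in $I(\alpha)$ and whose hole runs have lengths in $I(\beta)$. The only exception is $(r_c,\alpha,\beta)=(3,2,2)$, where $1010\ldots$ is an additional ground state.*

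Write $[m,s]$ for a block of $m$ particles followed by $s$ holes. As $\alpha$ increases along the curve (4), $\beta$ decreases. When neither is an integer, the ground state is a crystal of a single block. When one is an integer, two blocks can be concatenated freely over a window of densities. These windows, together with those where both are integers, tile the interval $[1/(r+1),\,r/(r+1)]$. Conditions (i) and (ii) hold in both of the following cases.

- *Bound holes:* $\alpha=a$ is an integer, $\beta$ is not, and $s=\lceil\beta\rceil$. The blocks are $[a,s]$ and $[a+1,s]$, so $\mathcal L=\{(N,L):s\mid L-N\}$.
- *Bound particles:* $\beta=b$ is an integer, $\alpha$ is not, and $m=\lceil\alpha\rceil$. The blocks are $[m,b+1]$ and $[m,b]$, so $\mathcal L=\{(N,L):m\mid N\}$.

Inside these windows, Theorem 1 gives soft modes at all multiples of

$$k_c=\frac{2\pi(1-n)}s\quad\text{(bound holes)},\qquad k_c=\frac{2\pi n}m\quad\text{(bound particles)},\tag{5}$$

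with $q_0=s$ and $q_0=m$, respectively. Table I lists the windows for the two cluster ranges simulated in Ref. [3].

| $r_c$ | density | blocks | $k_c$ |
|---|---|---|---|
| 4 | $1/5<n<1/3$ | $[1,4],[2,4]$ | $2\pi(1-n)/4$ |
| 4 | $1/3<n<3/7$ | $[2,4],[3,4]$ | $2\pi(1-n)/4$ |
| 4 | $3/7<n<1/2$ | $[3,4],[3,3]$ | $2\pi n/3$ |
| 5 | $1/6<n<2/7$ | $[1,5],[2,5]$ | $2\pi(1-n)/5$ |
| 5 | $2/7<n<3/8$ | $[2,5],[3,5]$ | $2\pi(1-n)/5$ |
| 5 | $3/8<n<3/7$ | $[3,5],[3,4]$ | $2\pi n/3$ |
| 5 | $3/7<n<1/2$ | $[3,4],[4,4]$ | $2\pi(1-n)/4$ |

TABLE I. Cluster wave vectors. Densities above $1/2$ follow by particle-hole symmetry.

For integer $r_c$, the formula of Ref. [3] is the case $s=r_c$ of Eq. (5). It applies up to $n=m_*/(m_*+r_c)$, where $m_*$ is the largest integer with $m_*(m_*-1)<2r_c$. For large $r_c$ this is only $n\lesssim\sqrt{2/r_c}$. At fixed $n$ and large $r_c$, the curve (4) approaches a circle, and

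$$k_c\simeq\frac{2\pi}{r_c}\sqrt{n^2+(1-n)^2}.$$

Equation (2) also strengthens the LSM filling constraint. If $k_c/2\pi$ has denominator $Q$, at least $Q$ states lie within $O(1/L)$ of the ground state. At $r_c=4$ and $n=1/4$, a gapped phase must therefore be at least 16-fold degenerate, whereas Ref. [2] requires only 4. For $r_c=2$, part (b) proves, at strong coupling, the single-particle gap seen in Ref. [4].

Windows in which both $\alpha$ and $\beta$ are integers occur only when $T(r_c)$ is a sum of two positive triangular numbers. This is a discrete set of ranges, which contains $3,6,8$ but not $2,4,5,7$. In those windows $\mathcal L=\mathbb Z^2$, and we obtain no anomalous mode.

In conclusion, classical ground states enforce anomalous soft momenta in a broad class of strongly interacting chains, at finite coupling and for arbitrarily large systems. The theorem has limits. It does not give correlation exponents, a central charge or a divergence of the structure factor, and it does not exclude crystallization or phase separation inside a window. Our $\varepsilon_0$ is very small, so moderate couplings and strongly rounded Rydberg potentials are not covered.

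---

# Supplementary Material

Constants $C,C_i$ depend only on $u,\mu,\theta$. We write $|z|=|N|+|L|$. Since $L\ge1/\varepsilon$, taking $\varepsilon_0$ small also makes $L$ large.

## I. The ground-state graph

We use the standard graph description of 1D ground states [15]. The vertices are the words of $R$ occupation numbers. Each word of $R+1$ occupation numbers is an edge from its first $R$ letters to its last $R$ letters. A ring configuration is then a closed walk with vertices $w_x=(n_x,\dots,n_{x+R-1})$.

Let $-P$ be the minimum of $(U-\mu N)/L$. Give the edge at $x$ the charge $(n_x,1)$ and the cost $u(n_x,\dots,n_{x+R})-\mu n_x+P$. Closed walks have nonnegative cost, and those of zero cost are the classical ground states.

Let $\operatorname{dist}(w,w')$ be the least cost of a walk from $w$ to $w'$. For an edge $e:w\to w'$, define

$$D(e)=2^{-R}\sum_{w''}\big[\operatorname{cost}(e)+\operatorname{dist}(w'',w)-\operatorname{dist}(w'',w')\big].$$

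Every bracket is nonnegative. The bracket with $w''=w'$ is the least cost of a closed walk through $e$. The distance terms cancel around a ring, so

$$U-\mu N+PL=\sum_xD_x,\qquad D_x\ge0,$$

where $D_x$ is the value of $D$ on the edge at $x$. Hence $D(e)=0$ exactly when $e$ occurs in a classical ground state. These edges form a graph $\Gamma$, strongly connected by (i), whose closed walks are the classical ground states. Let $d_0>0$ be a lower bound on the nonzero values of $D$.

For a vertex $w$ of $\Gamma$, let $\chi(w)$ be the charge of some walk in $\Gamma$ from a fixed base vertex to $w$. Put $\chi=0$ on all other vertices. By appending a return path, one sees that every walk in $\Gamma$ from $w$ to $w'$ has charge $\chi(w')-\chi(w)$ modulo $\mathcal L$.

Let $\gamma_\pm$ be the charges of cycles of $\Gamma$ with densities $n_\pm$. We expand any charge as $\zeta=\zeta_+\gamma_++\zeta_-\gamma_-$. Statements like the next one are familiar in symbolic dynamics [16].

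**Lemma 1.** *There is $C_0>0$ such that:*

*(a) The charge of every walk in $\Gamma$ has $\zeta_\pm\ge-C_0$.*

*(b) If $w,w'\in\Gamma$, $\zeta\equiv\chi(w')-\chi(w)\pmod{\mathcal L}$ and $\zeta_\pm\ge C_0$, then some walk in $\Gamma$ from $w$ to $w'$ has charge $\zeta$.*

*Proof.* (a) A path of bounded length closes the walk, and closed walks in $\Gamma$ have $\zeta_\pm\ge0$.

(b) Take a walk from $w$ to $w'$ through all vertices of $\Gamma$, so that any closed walk can be spliced into it. The group $\mathcal L/(\mathbb Z\gamma_++\mathbb Z\gamma_-)$ is finite, so closed walks generate it as a semigroup. Finitely many spliced walks therefore represent all the required classes modulo $\mathbb Z\gamma_++\mathbb Z\gamma_-$. Choose $C_0$ larger than all their coordinates, and reach $\zeta$ by splicing in copies of the two extremal cycles. ∎

## II. Energy estimates

Define

$$\mathcal K=H-V(\mu N-PL)=Y+V\sum_xD_x,$$

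where $Y$ contains the hopping and the potential $v$. Then $\|Y\|\le gL$. For each sector $z'=(N',L')$ with $L'\ge3$, let $F(z')$ be the lowest eigenvalue of $\mathcal K$. By the Perron-Frobenius theorem, its eigenvector is unique, positive and translation invariant.

Our trial states come from *rewritings*. A rewriting measures the occupation numbers on some arcs. Depending on the outcome, it replaces the word on each arc by another word, possibly of different length. The result is a mixture of states in various sectors.

Diagonal observables change according to the classical replacement rule. Terms of $Y$ that lie inside an untouched arc keep their expectation. The terms crossing any given bond have total norm at most $g$. Hence

$$|\text{change of }\langle Y\rangle|\le g\times(\text{number of bonds touching the arcs, before plus after}).\tag{S1}$$

### A. Moving within the lattice $\mathcal L$

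**Lemma 2.** *There is $C_1$ such that, for small $\varepsilon$ and large $L'$, the following holds. If $z'$ has density in $[n_-+\theta/2,\,n_+-\theta/2]$ and $F(z')\le4gL'$, then*

$$F(z'+y)\le F(z')+C_1g\qquad\text{for all }y\in\mathcal L\text{ with }|y|\le2q.$$

*Proof.* First fix $y'\in\mathcal L$ with $y'_-\ge2C_0$, and assume only the weaker hypotheses with $\theta/4$ and $5gL'$. In the ground state of the sector, translation invariance gives $\langle D_x\rangle\le6\varepsilon$.

Measure the walk formed by $\lambda$ consecutive edges, and let $\zeta$ be its charge. Then $\langle\zeta\rangle=\lambda z'/L'$, so $\langle\zeta_+\rangle\ge\theta'\lambda$ for a constant $\theta'>0$. Also $|\zeta_+|\le C\lambda$. Thus $\zeta_+\ge\theta'\lambda/2$ with probability at least $\theta'/2C$. The walk leaves $\Gamma$ with probability at most $6\lambda\varepsilon/d_0$.

Choose $\lambda$ with $\theta'\lambda/2\ge C_0+|y'_+|$, and then $\varepsilon$ small. With probability $p\ge\theta'/4C$, the walk lies in $\Gamma$ and both coordinates of $\zeta+y'$ are at least $C_0$, by Lemma 1(a). On this event, use Lemma 1(b) to replace it by a walk in $\Gamma$ with the same endpoints and charge $\zeta+y'$. This leaves $\sum_xD_x$ unchanged. By (S1),

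$$pF(z'+y')+(1-p)F(z')\le F(z')+C'g,$$

so $F(z'+y')\le F(z')+C''g$. The same argument works with $+$ and $-$ exchanged.

Now write $y=y'+y''$ with $y'=h(\gamma_--\gamma_+)$, where the integer $h$ is so large that $y'_-\ge2C_0$ and $y''_+\ge2C_0$. Apply the two estimates in succession. For large $L'$, the intermediate sector satisfies the weaker hypotheses. Only finitely many $y$ occur, so the constants are uniform. ∎

### B. An auxiliary sector

Let $z=(N,L)$ be the sector in Theorem 1. Choose $A\ge1$ with $e^{2-d_0A}\le1/64$, and put $\Delta=V/A$. Let $z^*=(N^*,L^*)$ minimize

$$\Phi(z')=F(z')+\Lambda g\,|z'-z|-\Delta\,\mathbf 1[z'\notin\mathcal L]$$

over all sectors, where $\Lambda>1$. A minimizer exists because $F(z')\ge-gL'$. We will prove that $z^*=z$.

By Lemma 1(b), sector $z$ contains a classical ground state, so $F(z)\le gL$. Also $\Delta\le V\le gL$. Therefore $\Phi(z^*)\le\Phi(z)$ gives

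$$F(z^*)+\Lambda g|z^*-z|\le2gL,\qquad(\Lambda-1)|z^*-z|\le3L.$$

Fix $\Lambda>C_1$ so large that $L^*\ge L/2$ and $|N^*/L^*-n|\le\theta/2$. Then $z^*$ satisfies the hypotheses of Lemma 2. Minimality and the triangle inequality also give

$$F(z')\ge F(z^*)-\Lambda g\,|z'-z^*|-\Delta\qquad\text{for all }z'.\tag{S2}$$

### C. Removing the defect energy from a region

Starting at site 1, divide the ring of $L^*$ sites into consecutive boxes $B_1,\dots,B_J$ of between $R$ and $2R$ sites. Let $D(j)=\sum_{x\in B_j}D_x$.

**Lemma 3.** *For every set $W$ of boxes, in sector $z^*$,*

$$\mathcal K-V\sum_{j\in W}D(j)\ \ge\ F(z^*)-\Delta-Cg|W|.$$

*Proof.* Let $W$ be nonempty, and let $W_d$ be the set of boxes within distance $d$ of $W$. Let $D^{(i)}$ be the sum of $D(j)$ over the boxes at distance exactly $i$ from $W$.

Take any normalized state in the sector, and measure all sites of $W_{d+1}$. Each component of $W_d$ is flanked by two words $w,w'$ of $R$ sites. Replace the component by a word of bounded length that joins $w$ to $w'$ through $\Gamma$. If a flanking word is not a vertex of $\Gamma$, choose the filling as if it were the base vertex. If $W_d$ is the whole ring, replace it by a fixed classical ground state of at least three sites.

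A flanking word outside $\Gamma$ spoils at most $R$ new edges. It also forces $D(j)\ge d_0$, before the rewriting, in the box containing it. That box is at distance $d+1$ from $W$ and serves at most two ends. Hence $\sum_xD_x$ changes by at most

$$-\sum_{i\le d}D^{(i)}+C_2D^{(d+1)},\qquad C_2=2R\max D/d_0.$$

The number of affected bonds and the change of charge are both at most $C(d+1)|W|$. By (S1) and (S2),

$$F(z^*)-\Delta-Cg(d+1)|W|\le\Big\langle\mathcal K-V\sum_{i\le d}D^{(i)}+VC_2D^{(d+1)}\Big\rangle.$$

Average over $d\ge0$ with weights $(1-\kappa)\kappa^d$, where $\kappa=C_2/(1+C_2)$. For $i\ge1$, the coefficient of $VD^{(i)}$ is $-\kappa^i+C_2(1-\kappa)\kappa^{i-1}=0$. For $i=0$ it is $-1$. The mean of $d+1$ is a constant, which proves the claim. ∎

## III. String order

Define the accumulated charge by $Q_1=(0,1)$ and $Q_{x+1}=Q_x+(n_x,1)$. The *color* of site $x$ is

$$\sigma_x=Q_x-\chi(w_x)\pmod{\mathcal L}.$$

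If $D_x=0$, then $\sigma_{x+1}=\sigma_x$. We continue the numbering of sites and boxes periodically. Let $\Psi$ be the ground state in sector $z^*$, and let $\mathbb P$ refer to the distribution $\Psi(\eta)^2$ on configurations $\eta$.

**Lemma 4.** *For small $\varepsilon$, if $x\in B_j$ and $y\in B_{j'}$ with $j\le j'<j+J$, then $\mathbb P(\sigma_x\ne\sigma_y)\le1/4$.*

*Proof.* Consider the stationary Markov process with distribution $\Psi^2$ in which a hop $\eta\to\eta'$ has rate $t\Psi(\eta')/\Psi(\eta)$. Its generator is $-\Psi^{-1}[\mathcal K-F(z^*)]\Psi$. Starting from time zero, continue $Q_x$ in both time directions so that it changes only when a particle crosses the bond $(x-1,x)$.

Put $\tau=1/\Delta$. The *cell* $(i,\nu)$ is the box $B_i$ during the interval $[\nu\tau,(\nu+1)\tau]$. Call it *good* if, during this interval, no hop touches $B_i\cup B_{i+1}$ and $D(i)=0$. In a good cell, the color is the same at all times on all of $B_i$ and on the first site of $B_{i+1}$. Good cells that share a side therefore have the same color.

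*Bad cells are rare.* A bad cell either sees a hop (type 1) or has $D(i)\ge d_0$ throughout (type 2). Let $S=S_1\cup S_2$ be a finite set of cells with prescribed types. Let $\mathcal J$ count the hops that touch $B_i\cup B_{i+1}$ during interval $\nu$ for some $(i,\nu)\in S_1$. Let $\mathcal I$ be the sum over $(i,\nu)\in S_2$ of the time integrals of $VD(i)$. The Feynman-Kac formula gives

$$\mathbb E\big[\varepsilon^{-\mathcal J/2}e^{\mathcal I}\big]=\Big\langle\Psi\Big|\prod_\nu e^{-\tau[\mathcal K_\nu-F(z^*)]}\Big|\Psi\Big\rangle.$$

Here $\mathcal K_\nu$ is $\mathcal K$ with the counted hoppings multiplied by $\varepsilon^{-1/2}$, and with $VD(i)$ removed for $(i,\nu)\in S_2$.

If interval $\nu$ contains $s_\nu\ge1$ cells of $S$, Lemma 3 gives

$$\mathcal K_\nu-F(z^*)\ge-\Delta-Cg\,\varepsilon^{-1/2}s_\nu.$$

Intervals with $s_\nu=0$ contribute factors of norm 1. Since $\tau\Delta=1$ and $\tau g\varepsilon^{-1/2}=A\varepsilon^{1/2}$, the expectation is at most $e^{2|S|}$ for small $\varepsilon$.

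Each hop touches at most three of the sets $B_i\cup B_{i+1}$. So if all cells of $S$ are bad with the prescribed types, then $\mathcal J\ge|S_1|/3$ and $\mathcal I\ge d_0A|S_2|$. Markov's inequality and a sum over types give, for small $\varepsilon$,

$$\mathbb P(\text{all cells of }S\text{ are bad})\le\delta^{|S|},\qquad\delta=e^2\big(\varepsilon^{1/6}+e^{-d_0A}\big)\le\tfrac1{32}.\tag{S3}$$

*Peierls argument.* We use square-lattice duality [17]. A rectangle of good and bad cells contains either a left-right path of good cells joined along sides, or a top-bottom path of bad cells joined along sides or corners.

Apply this to $j\le i\le j'$ and $|\nu|\le j'-j$, after declaring bad all cells with $|\nu|>\rho(i)$, where $\rho(i)=\min(i-j,\,j'-i)$. A good crossing joins $(j,0)$ to $(j',0)$, and then $\sigma_x=\sigma_y$ at time zero.

Otherwise a self-avoiding bad crossing passes through some cell $(i,0)$. Each step changes $\rho-|\nu|$ by at most 2. The cell $(i,0)$ and the next $l=\lfloor\rho(i)/2\rfloor$ cells are therefore truly bad. They are distinct cells of the ring, because $j'-j<J$. There are at most $8^l$ such paths, and each $l$ arises from at most four columns. By (S3),

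$$\mathbb P(\sigma_x\neq\sigma_y)\le4\delta\sum_{l\ge0}(8\delta)^l\le\tfrac14.\qquad∎$$

## IV. Proof of Theorem 1

### A. Identification of the sector

Take $y\in B_2$. By Lemma 4, $\sigma_1=\sigma_y=\sigma_{1+L^*}$ with probability at least $1/2$. Since $\sigma_{1+L^*}=\sigma_1+z^*$ in every configuration, $z^*\in\mathcal L$.

Suppose that $z^*\ne z$. As $q\mathbb Z^2\subset\mathcal L$, there is $y'\in\mathcal L$ with $|y'|\le2q$ and $|z^*+y'-z|\le|z^*-z|-1$. Indeed, take a step of length $q$ along an axis if a component of $z-z^*$ has modulus at least $q$, and take $y'=z-z^*$ otherwise. Lemma 2 gives

$$\Phi(z^*+y')\le\Phi(z^*)+(C_1-\Lambda)g<\Phi(z^*),$$

a contradiction. Hence $z^*=z$.

For $0<j<q_0$, the sectors $(N\pm j,L)$ lie outside $\mathcal L$. Minimality of $\Phi(z)$ gives $F(N\pm j,L)\ge F(z)+\Delta-\Lambda gj$. Add the two inequalities, and note that the terms linear in $N$ cancel. For small $\varepsilon$ this proves part (b), with $c=1/A$.

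### B. Soft modes

For $\xi\in\mathcal L^*$, define

$$O=\sum_{x=1}^Le^{2\pi i\,\xi\cdot\sigma_x},\qquad X=\sum_{x=1}^Lx\,n_x,\qquad f=O\,e^{2\pi i\xi_1X/L}.$$

The summand of $O$ is well defined, and it is $L$-periodic because $z\in\mathcal L$.

Translating a configuration one site to the right multiplies $O$ by $e^{2\pi i(\xi_1n_L+\xi_2)}$ and changes $X$ by $N-Ln_L$. It therefore multiplies $f$ by exactly $e^{ik_\xi}$. Thus $f\Psi$ has momentum $\pm k_\xi$. The sign is immaterial, since $H$ is real.

By Lemma 4, each of the $L^2$ terms of $\langle|O|^2\rangle$ has real part at least $1-2\cdot\frac14$. Hence $\|f\Psi\|^2\ge L^2/2$.

A hop far from the ends of $\{1,\dots,L\}$ changes at most $R+1$ terms of $O$, and changes $X$ by $\pm1$. So

$$|f(\eta)-f(\eta')|\le2(R+1)+2\pi|\xi_1|.$$

By the translation property of $f$, this holds for every hop. The eigenvalue equation for $\Psi$ gives

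$$\langle f\Psi|\,H-E(N,L)\,|f\Psi\rangle=t\sum_{\{\eta,\eta'\}}\Psi(\eta)\Psi(\eta')\,|f(\eta)-f(\eta')|^2,$$

where the sum runs over unordered pairs related by a hop. Moreover,

$$\sum_{\{\eta,\eta'\}}\Psi(\eta)\Psi(\eta')=\tfrac12\sum_x\langle b_x^\dagger b_{x+1}+\mathrm{h.c.}\rangle\le\tfrac L2.$$

Dividing by $\|f\Psi\|^2$ yields Eq. (2). ∎

## V. Ground states of the soft-shoulder potential

### A. An energy identity

Let $G=L-N$. The *span* at $x$ is the pair of sites $(x,x+r)$. It is *full* if both are occupied and *empty* if both are vacant. Let $S_1$ and $S_0$ count the full and empty spans. Spans of types $(1,0)$ and $(0,1)$ are equally numerous, so $N-S_1=G-S_0$. Define $M$ by

$$rM=S_1+G=S_0+N.$$

There are then $2(L-rM)$ mixed spans.

Let $\Theta_1$ count the pairs consisting of a full span and a hole inside it. Let $\Theta_0$ count the pairs consisting of an empty span and a particle inside it. Let $\mathcal C$ count the particle-hole pairs at distance at most $r$.

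For all $x<y<x+r$, count how many of the pairs $(x,y)$ and $(y,x+r)$ have unlike occupations. The patterns $101$ and $010$ give 2, and a mixed span gives 1. Each pair at distance less than $r$ is counted twice. Adding the pairs at distance $r$,

$$\mathcal C=\Theta_1+\Theta_0+(r+1)(L-rM),\qquad U=rN-\tfrac12\mathcal C+(r_c-r)S_1.\tag{S4}$$

Let $h(x)$ be the number of holes inside the full span at $x$. Let $d(y)$ be the number of full spans around the hole $y$. If $y$ is inside the span at $x$, every full span around $y$ has exactly one endpoint in $[x,x+r)$. These endpoints are distinct particles, so

$$h(x)+d(y)\le r.\tag{S5}$$

We exploit this as in Mantel's degree-sum argument. For an integer $0\le b\le r$, put

$$A_b=\frac{b(b+1)}r\ge0,\qquad B_b=\frac{(r-b)(r-b-1)}r\ge0.$$

For $h,d\ge1$ with $h+d\le r$,

$$\frac{A_b}h+\frac{B_b}d-1=\frac{(h-b)(h-b-1)}{h(r-h)}+\frac{B_b\,(r-h-d)}{d(r-h)}\ge0.\tag{S6}$$

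Sum (S6) over the pairs counted by $\Theta_1$. Add $A_b$ for each full span with $h=0$, and $B_b$ for each hole with $d=0$. The result is

$$\Sigma_1(b):=A_bS_1+B_bG-\Theta_1=2T(b)M+(r-2b-1)G-\Theta_1\ge0.$$

Exchanging particles and holes gives

$$\Sigma_0(a):=2T(a)M+(r-2a-1)N-\Theta_0\ge0.$$

Substituting into (S4), and using $T(r_c)=T(r)+r(r_c-r)$,

$$U=aN-(r_c-b)G+\big[T(r_c)-T(a)-T(b)\big]M+\tfrac12\big[\Sigma_0(a)+\Sigma_1(b)\big].$$

Extend $\Sigma_0$ and $\Sigma_1$ linearly between integers. On the curve (4), the identity becomes

$$U-\mu N+(r_c-\beta)L=\tfrac12\big[\Sigma_0(\alpha)+\Sigma_1(\beta)\big]\ge0.\tag{S7}$$

From its nonnegative summands, $\Sigma_1(\beta)=0$ is equivalent to the following two conditions.

(I) Every full span has $h(x)\in I(\beta)$.

(II) If $\beta<r-1$, every hole lies inside a full span, and (S5) is always an equality.

Similarly, $\Sigma_0(\alpha)=0$ is equivalent to the conditions (I′) and (II′) obtained by exchanging particles with holes and $\alpha$ with $\beta$.

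### B. Proof of Proposition 2

*The stated configurations are ground states.* Let $m\in I(\alpha)$ and $s\in I(\beta)$. Then $1\le m,s\le r$. Also $m+s\ge r$, since

$$T(m+s)=T(m)+T(s)+ms>T(r_c).$$

If all runs have such lengths, a full span therefore contains exactly one hole run, which gives (I). If $\beta<r-1$, a hole run has length $s\le r-1$, and all $r-s$ spans around it are full, which gives (II). Conditions (I′) and (II′) follow by symmetry. So (S7) vanishes on these configurations, and the ground states are exactly its zeros.

*There are no others if $\beta<r-1$.* Assume all four conditions. Suppose that a full span at $x$ contains holes $y<y'$ with a particle $x'$ between them. Let $p(i)$ be the number of particles in $[i,i+r)$, so that $p(i+1)-p(i)=n_{i+r}-n_i$.

Equality in (S5) for $(x,y')$ means that every particle in $[x,y')$ starts a full span. Hence $p$ is nondecreasing on $[x,x']$. The full spans at $x$ and $x'$ both surround $y'$, so $p(x)=d(y')=p(x')$. Thus $p$ is constant on $[x,x']$, and the span at $y$ is empty.

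By (I′) and (I), $m=p(y)=p(x)\in I(\alpha)$ and $s=h(x)=r-m\in I(\beta)$. Both are at least 2, so $ms\ge r$. Then

$$T(r_c)\le T(m)+T(s)=T(r)-ms\le T(r-1),$$

a contradiction.

The holes inside any full span therefore form a single run. By (I) and (II), every hole run has a length $s\in I(\beta)$, and all $r-s$ spans around it are full. The neighboring particle runs thus have length at least $r-s$.

Now consider a particle run of length $m$. Condition (I) gives $m\le r$. If $m<r$, the hole just to its left starts an empty span containing exactly this run, so $m\in I(\alpha)$ by (I′). If $m=r$, the run lies in no empty span. Then (II′) forces $\alpha\ge r-1$, and again $m\in I(\alpha)$.

*The remaining cases.* The case $\alpha<r-1$ is symmetric. If $\alpha,\beta\ge r-1$, then $2T(r-1)\le T(r_c)$. This leaves only $r=2$ and $(r_c,\alpha,\beta)=(3,2,2)$.

For $r=2$, conditions (I) and (I′) forbid runs longer than 2. They allow a hole run of length 1 only if $1\in I(\beta)$, and a particle run of length 1 only if $1\in I(\alpha)$. This is the claim.

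For $(3,2,2)$, they forbid exactly the words $1111$, $1101$, $1011$ and their complements. A run of length 1 then has neighbors of length 1. So either all runs have length 2 or 3, or the configuration alternates. ∎
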